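\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Kac limits of arbitrary order for Generalized Poisson-Kac processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article shows that the Kac limit of Generalized Poisson-Kac (GPK) processes can be made accurate to any prescribed order. For every unbiased system of velocities and every integer $m$, we construct a finite Markov chain that switches amongst these velocities and approximates the limiting diffusion with weak error ${\mathcal O}(\eps^m)$ outside an initial layer. Here $1/\eps$ is the scale of the propagation speed. The same chain works for all smooth bounded drifts and multiplicative couplings, and its number of states is polynomial in $m$. For periodic non-degenerate problems the estimate is uniform in time and extends to stationary distributions. Conversely, order $m$ requires at least $m/2+1$ states, and detailed balance rules out any order above two. An explicit four-state process attains order four.
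\end{abstract}

\section{Introduction}
\label{s1}

Wiener processes are the usual description of fast fluctuations in statistical physics, and advection-diffusion equations are their macroscopic expression. Both allow disturbances to travel arbitrarily fast. The classical stochastic remedy is the persistent motion of Goldstein \cite{goldstein} and Kac \cite{kac}, in which a particle of fixed speed reverses its direction at Poisson times.

Giona, Brasiello and Crescitelli \cite{gbc} formulated this mechanism in any dimension by letting a finite Markov chain select the velocity, and called the outcome a Generalized Poisson-Kac (GPK) process. Their central result is the Kac limit: when velocities are multiplied by $1/\eps$ and rates by $1/\eps^2$, the statistics approach those of a diffusion. They derived it from a local-equilibrium assumption. For vanishing drift, they recovered the same diffusivity from the long-term growth of the second moments.

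Rigorous convergence theorems belong to the theory of random evolutions \cite{kurtz,papanicolaou,pinsky}. Expansions in powers of $\eps$, with their initial layers, are also available \cite{samoilenko,pogorui}. More recent work is quantitative. It includes path-space Wasserstein bounds for the telegraph process \cite{bl,blp}, weak error estimates for state-dependent switching \cite{swx}, and estimates of order up to $\eps$, uniform in time, for general multiscale diffusions \cite{xz}. These works take the fast process as given, and estimate or expand its error.

At finite $\eps$ this error shows up in three ways:
\begin{itemize}
\item the dispersion relation contains Burnett corrections to Fick's law;
\item the mean square displacement is shifted with respect to the Brownian one;
\item the noise interacts with the drift, producing the colored-noise corrections to the stationary distribution \cite{hj}.
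\end{itemize}
In the classical models these effects start at order $\eps$ or $\eps^2$. One may ask whether they are the unavoidable price of a finite speed.

Two earlier developments bear on this question. Gavassino \cite{gavassino} found a causal kinetic theory, with a continuum of momenta, whose hydrodynamic modes obey Fick's law exactly. This removes the first effect for free propagation. In numerical analysis, cubature on Wiener space \cite{kusuoka,lv} reaches any weak order with paths of bounded variation, by matching the expected iterated integrals of Brownian motion; see \cite{arcane} for a recent construction that starts from a random walk and corrects it. Cubature paths follow a deterministic time grid. They do not form a stationary noise, and they are not described by an autonomous hyperbolic system for finitely many partial densities.

The aim of this article is to remove all the corrections simultaneously, to any prescribed order, within the class of finite GPK processes. The admissible velocities, their equilibrium frequencies and the switching rate are kept fixed, and only hidden states are added. In one dimension the noise can therefore remain dichotomous. To our knowledge, no Kac limit of arbitrary order has been obtained before.

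Several tools are borrowed. Matching iterated integrals is the idea of \cite{kusuoka,lv}. The separation of a slow part from an initial layer is classical \cite{pinsky,samoilenko}. Weighted graphs, and the splitting of a signed graph into two positive ones, come from automata theory \cite{br}. The new steps are the passage from a single regeneration cycle to the stationary noise, and an exact positive realization of this cycle with polynomially many exponential stages.

The article is organized as follows. Section \ref{s2} defines the order of the Kac limit and states the main result. Section \ref{s3} derives the limitations of reversible and of small models. Section \ref{s4} constructs the processes. Section \ref{s5} proves the error estimate and gives an example. Section \ref{s6} addresses long-term properties, with and without drift. Two interpolation formulas are proved in the Appendix.

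\section{Basic principles}
\label{s2}

The analysis rests on three ideas:
\begin{itemize}
\item the order of the Kac limit is a property of the noise alone;
\item distinct states may carry the same velocity;
\item the order can be read from two noncommutative power series.
\end{itemize}
Each is made precise below.

\subsection{The order of the Kac limit}
\label{s21}

Let $\chi(\tau)$ be an irreducible Markov chain on $\{1,\dots,N\}$, with generator $Q$ acting on column vectors. In terms of the rates and transition probabilities of \cite{gbc}, $Q_{\alpha,\alpha'}=\lambda_\alpha(A_{\alpha',\alpha}-\delta_{\alpha,\alpha'})$. Let $\pi$ be its equilibrium row vector and $\one$ the column of ones. Unless otherwise stated, the chain starts from $\pi$.

Each state carries a velocity ${\bf b}_\alpha\in{\mathbb R}^d$, subject to the zero-bias condition $\sum_\alpha\pi_\alpha{\bf b}_\alpha=0$. For $0<\eps\le1$ consider, in ${\mathbb R}^n$,
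\begin{equation}
d{\bf x}^\eps={\bf v}({\bf x}^\eps)\,dt+\eps^{-1}\sigma({\bf x}^\eps)\,{\bf b}_{\chi(t/\eps^2)}\,dt,\qquad {\bf x}^\eps(0)={\bf x}.
\label{gpk}
\end{equation}
Here $\sigma$ is an $n\times d$ matrix with columns $\sigma_i$, and the model of \cite{gbc} corresponds to $\sigma=I$. Throughout, ${\bf v}$, $\sigma$ and the test functions $f$ are smooth and bounded together with all their derivatives.

Set $V_0={\bf v}\cdot\nabla$, $V_i=\sigma_i\cdot\nabla$ and $B_i={\rm diag}(b_{1,i},\dots,b_{N,i})$. Let $G=\int_0^\infty(e^{\tau Q}-\one\pi)\,d\tau$, which inverts $-Q$ on vectors of zero mean and annihilates constants. The limiting diffusion has generator
\begin{equation}
{\mathcal L}=V_0+\sum_{i,k=1}^dD_{ik}V_iV_k,\qquad D_{ik}=\pi B_iGB_k\one .
\label{gen}
\end{equation}
Write $\bar u(t)=e^{t{\mathcal L}}f$. The spatial derivatives of $\bar u$ are bounded on bounded time intervals \cite{kunita}.

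We say that the Kac limit has {\em order $m$} if there is $\gamma>0$ such that, for all $n$, ${\bf v}$, $\sigma$, $f$ and $T$,
\begin{equation}
\sup_{\bf x}\big|\E f({\bf x}^\eps(t))-\bar u(t,{\bf x})\big|\le C\big(\eps^m+\eps^2e^{-\gamma t/\eps^2}\big),\qquad 0\le t\le T,
\label{order}
\end{equation}
with $C$ independent of $\eps$ and $t$. The last term reflects the ballistic motion at times $t\lesssim\eps^2$. It is negligible once $t$ exceeds a multiple of $\eps^2\log(1/\eps)$.

\subsection{Hidden states}
\label{s22}

Fix positive weights $p_1,\dots,p_\nu$ of unit sum, and let $p_*=\min_jp_j$. The simplest GPK process draws, at unit rate, a new velocity ${\bf c}_j$ with probability $p_j$, independently of the past. We allow this choice to depend on a finite memory.

\medskip\noindent{\bf Main result.} {\em For every $m\ge2$ there is an irreducible chain with all rates $\lambda_\alpha=1$ and
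\begin{equation}
N\le C_0\,m^{78}p_*^{-20}
\label{size}
\end{equation}
states, each carrying a label $j(\alpha)\in\{1,\dots,\nu\}$, with the following properties. The constant $C_0$ is absolute. The chain and its labels depend only on $m$ and on the weights, and label $j$ has equilibrium probability $p_j$. For any $d$ and any ${\bf c}_1,\dots,{\bf c}_\nu\in{\mathbb R}^d$ with $\sum_jp_j{\bf c}_j=0$, the GPK process with velocities ${\bf b}_\alpha={\bf c}_{j(\alpha)}$ has diffusivity
\begin{equation}
{\mathbb D}=(D_{ik})=\sum_jp_j\,{\bf c}_j{\bf c}_j^T ,
\label{diff}
\end{equation}
and its Kac limit has order $m$.}
\medskip

The tensor (\ref{diff}) is that of the memoryless model. The gain in accuracy is thus obtained at the same speed, rate and diffusivity. The proof uses paragraph \ref{s23} and occupies Section \ref{s4} and paragraph \ref{s51}.

\subsection{Slow and fast parts}
\label{s23}

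Since the operators $V_i$ do not commute, we replace them by noncommuting letters $e_0,e_1,\dots,e_d$ and work with real formal power series. The letter $e_0$ has weight two and the others have weight one. For a series $Z$, the symbol $Z_k$ denotes its part of weight $k$, and $Z=O(k)$ means that all parts of lower weight vanish. Set
\[
\beta=\sum_{i=1}^dB_ie_i,\qquad B=e_0I+\beta .
\]
The construction that follows does not require zero bias.

We first find a column $r$ of series and a series $\Lambda$ such that
\begin{equation}
(Q+B)\,r=r\Lambda,\qquad \pi r=1 .
\label{eigen}
\end{equation}
Start from $r_0=\one$, $\Lambda_0=0$, and define successively
\[
\Lambda_k=\pi(Br)_k,\qquad r_k=G\,(Br-r\Lambda)_k .
\]
The vector $(Br-r\Lambda)_k$ involves only $r_0,\dots,r_{k-1}$ and $\Lambda_1,\dots,\Lambda_k$, and it has zero mean. Hence (\ref{eigen}) holds.

Next we find a series $\Xi$, with $\Xi_0=1$, such that every part $W_k$ of the solution of
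\begin{equation}
\partial_\tau W=(Q+B)W,\qquad W(0)=\one-r\,\Xi
\label{layer}
\end{equation}
decays exponentially. We have $W_0=0$. Suppose that the parts of weight below $k$ decay. The part $W_k$ obeys
\[
\partial_\tau W_k=QW_k+\beta W_{k-1}+e_0W_{k-2},\qquad \pi W_k(0)=-\Xi_k .
\]
Its zero-mean component decays by irreducibility. Its mean decays if we choose
\[
\Xi_k=\int_0^\infty\pi(\beta W_{k-1}+e_0W_{k-2})\,d\tau .
\]
Thus $|W_k(\tau)|\le C_ke^{-\gamma\tau}$ for any $\gamma$ below the spectral gap of $Q$. Observe that $\Xi_1=0$ and $\pi W_1=0$. Equations (\ref{eigen})-(\ref{layer}) give
\begin{equation}
\pi e^{\tau(Q+B)}\one=e^{\tau\Lambda}\,\Xi+\pi W(\tau).
\label{split}
\end{equation}

The condition $\Lambda_1=\pi\beta\one=0$ is exactly zero bias. When it holds, the first terms are
\begin{equation}
\begin{gathered}
r_1=G\beta\one,\qquad r_2=G\beta r_1,\qquad \Lambda_2=L:=e_0+\sum_{i,k}D_{ik}e_ie_k,\\
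\Xi_2=-\pi\beta G^2\beta\one,\qquad \Lambda_4=\pi\beta G\beta r_2+\pi\beta G(e_0r_1-r_1L).
\end{gathered}
\label{low}
\end{equation}
We call the noise {\em white to order $m$} if
\begin{equation}
\Lambda=L+O(m+2),\qquad \Xi=1+O(m).
\label{white}
\end{equation}
Paragraph \ref{s51} shows that (\ref{white}) implies (\ref{order}).

\section{Limitations of reversible and small models}
\label{s3}

Before constructing processes of high order, we identify the models that cannot reach it. The obstructions already appear for ${\bf v}=0$ and $\sigma=I$.

Assume that the velocities do not all vanish. Choose a unit vector ${\bf a}$ such that $b={\rm diag}({\bf a}\cdot{\bf b}_\alpha)$ is nonzero, and set $h=Gb\one$. The diffusivity along ${\bf a}$ is
\[
D=\pi bh=\tfrac12\sum_{\alpha\ne\alpha'}\pi_\alpha Q_{\alpha,\alpha'}(h_{\alpha'}-h_\alpha)^2 ,
\]
which is positive because $h$ is not constant.

For small complex $\zeta$, the matrix $Q+\zeta b$ has a simple analytic eigenvalue
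\[
\omega(\zeta)=D\zeta^2+\sum_{l\ge3}\omega_l\zeta^l ,
\]
and the rest of its spectrum stays in the left half-plane, away from the imaginary axis. The $\omega_l$ are the Burnett coefficients. For ${\bf x}=0$ and real $k$,
\[
\E\,e^{\ii k{\bf a}\cdot{\bf x}^\eps(t)}=\pi e^{t\eps^{-2}(Q+\ii\eps kb)}\one
=\xi(\ii\eps k)\,e^{t\eps^{-2}\omega(\ii\eps k)}+{\mathcal O}(e^{-\gamma t/\eps^2}).
\]
Normalize the right and left eigenvectors against $\pi$ and $\one$. They are then $\one+\zeta h+\cdots$ and $\pi+\zeta\pi bG+\cdots$, and $\xi$ is the reciprocal of their product. Therefore
\[
\log\xi(\zeta)=\sum_{l\ge2}\xi_l\zeta^l,\qquad \xi_2=-\pi bG^2b\one .
\]
Put $\xi_1=0$. Up to exponentially small terms, the logarithm of the ratio between this characteristic function and its limit $e^{-Dtk^2}$ is
\begin{equation}
\sum_{l\ge1}\eps^l\big[\xi_l(\ii k)^l+t\,\omega_{l+2}(\ii k)^{l+2}\big].
\label{ratio}
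\end{equation}
Suppose that the error is $o(\eps^{m-1})$ at a single time $t>0$, for every $k$. The two powers of $k$ in each bracket must vanish separately, so that
\begin{equation}
\xi_l=\omega_{l+2}=0,\qquad 1\le l\le m-1 .
\label{nec}
\end{equation}

\subsection{Detailed balance}

If the chain is reversible, $G$ is self-adjoint for the scalar product weighted by $\pi$. Then $\xi_2=-\sum_\alpha\pi_\alpha h_\alpha^2<0$, and (\ref{nec}) fails for $m=3$. Hence {\em under detailed balance the weak error cannot be $o(\eps^2)$, whatever the number of states}. This covers all the transitionally symmetric processes of \cite{gbc} and the multi-dichotomic models.

\subsection{The number of states}
\label{s32}

By (\ref{nec}), order $m$ implies $\omega(\zeta)=D\zeta^2+{\mathcal O}(\zeta^{m+2})$. Since $\det(\omega(\zeta)I-Q-\zeta b)=0$, the polynomial
\[
\det(D\zeta^2I-Q-\zeta b)
\]
vanishes at the origin to order at least $m+2$. Its degree is exactly $2N$, because $D>0$. Hence {\em a Kac limit of order $m$ requires}
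\begin{equation}
N\ge m/2+1 .
\label{lower}
\end{equation}
Together with (\ref{size}), this shows that the least number of states grows polynomially in $m$ for any fixed nontrivial velocity system.

For the dispersion relation alone, the degree count is sharp. Take $Q=\one\pi-I$ and $b_\alpha=2\cos\vartheta_\alpha$, where $\cos\vartheta_\alpha$ and $\pi_\alpha$ are the nodes and weights of the $N$-point Gauss rule for the semicircle law, $N\ge2$. The eigenvalue equation is
\[
\sum_\alpha\frac{\pi_\alpha}{1+\omega-\zeta b_\alpha}=1 .
\]
At $\omega=\zeta^2$ its left-hand side equals $\sum_l\zeta^l\sum_\alpha\pi_\alpha U_l(\cos\vartheta_\alpha)$, where $U_l$ are the Chebyshev polynomials of the second kind. The rule is exact up to degree $2N-1$, so this sum is $1+{\mathcal O}(\zeta^{2N})$. The derivative in $\omega$ at the origin is $-1$, and therefore $\omega=\zeta^2+{\mathcal O}(\zeta^{2N})$. The semicircle law is a marginal of isotropic velocities in four dimensions, a known exactly solvable case of linear transport \cite{paasschens}.

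These chains are reversible, so their weak order is still at most two. Cancelling Burnett coefficients is therefore not enough.

\section{Regenerative Poisson-Kac processes}
\label{s4}

The chains of the main result move through independent cycles. A cycle is a finite random sequence of states, each held for an exponential time of unit mean. We first reduce (\ref{white}) to a condition on one cycle, and then build a cycle that satisfies it.

\subsection{Statistical description of a cycle}
\label{s41}

A cycle is specified by a probability row vector $\theta$ for its first state and a nilpotent substochastic matrix $P$ for its internal transitions. The exit probabilities are $q=(I-P)\one$. Assume that every state is visited with positive probability, and set $R=(I-P)^{-1}$. Then $Rq=\one$ and
\[
Q=P+q\theta-I,\qquad \pi=\theta R/\mu,\qquad \mu=\theta R\one .
\]
The chain is irreducible, and $\mu$ is the mean duration of a cycle.

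Define $H=(I-P-B)^{-1}$ and $\Phi=\theta Hq$. Let ${\bf b}_\alpha={\bf c}_{j(\alpha)}$, and put
\begin{equation}
z_j=e_0+\sum_{i=1}^dc_{j,i}e_i,\qquad E_j=(1-z_j)^{-1}.
\label{stage}
\end{equation}
Expanding $H$ in powers of $P$ gives
\begin{equation}
\Phi=\E\big[E_{j_1}E_{j_2}\cdots E_{j_\ell}\big],
\label{cycle}
\end{equation}
where $j_1,\dots,j_\ell$ is the random sequence of labels in a cycle.

\medskip\noindent{\bf Cycle condition.} {\em Let $L=e_0+\sum D_{ik}e_ie_k$ for some constants $D_{ik}$. If}
\begin{equation}
\Phi=g(L)+O(m+2)
\label{cond}
\end{equation}
{\em for some real polynomial $g$, then (\ref{white}) holds with this $L$.}
\medskip

To prove it, expand $H=\sum_k(RB)^kR$ in powers of $B$. With $B_0=I$, the coefficient of the word $e_{i_1}\cdots e_{i_k}$ in $\Phi$ is $\theta RB_{i_1}\cdots RB_{i_k}\one$. Introduce
\[
\Phi^+=\theta H\one,\qquad \Phi^-=\theta RHq,\qquad \Phi^0=\theta RH\one .
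\]
The coefficients of a word ${\sf w}$ in these three series are those of ${\sf w}e_0$, $e_0{\sf w}$ and $e_0{\sf w}e_0$ in $\Phi$, respectively.

The coefficients of $1$ and $e_0$ in (\ref{cond}) give $g(0)=1$ and $g'(0)=\mu$. Write $g(L)=1+Lg_1(L)$ and $g_1(L)=\mu+Lg_2(L)$. The only word of $L$ that begins or ends with $e_0$ is $e_0$ itself. Hence
\begin{equation}
\Phi^\pm=g_1(L)+O(m),\qquad \Phi^0=g_2(L)+O(m-2).
\label{ends}
\end{equation}

Now replace $e_0$ by $e_0-s$ in $H$, $\Phi$, $\Phi^\pm$ and $\Phi^0$, where $s$ is a commuting variable. The rank-one inversion formula yields
\begin{equation}
\mu\,\pi(s-Q-B)^{-1}\one=\Phi^0+\Phi^-(1-\Phi)^{-1}\Phi^+ .
\label{renew}
\end{equation}
The coefficient of each word is a rational function of $s$, which we expand in a Laurent series at $s=0$. Give $s$ weight two, so that $O(k)$ now refers to total weight and may have $k<0$. Equations (\ref{cond})-(\ref{ends}) remain valid with $L$ replaced by $Y=L-s$.

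Both $1-\Phi$ and $-Yg_1(Y)$ are $O(2)$, and in both the coefficient of the empty word is $\mu s+{\mathcal O}(s^2)$. Factoring out this coefficient and summing a geometric series shows that their inverses are $O(-2)$. The identity $Z^{-1}-\tilde Z^{-1}=Z^{-1}(\tilde Z-Z)\tilde Z^{-1}$ then gives
\[
(1-\Phi)^{-1}=-\big(Yg_1(Y)\big)^{-1}+O(m-2).
\]
Up to $O(m-2)$, the right-hand side of (\ref{renew}) therefore equals $g_2(Y)-g_1(Y)Y^{-1}=-\mu Y^{-1}$. We obtain
\begin{equation}
\pi(s-Q-B)^{-1}\one=(s-L)^{-1}+O(m-2).
\label{resolvent}
\end{equation}

The left-hand side is, word by word, the Laplace transform of (\ref{split}). The transform of $\pi W$ is analytic at $s=0$, and that of $e^{\tau\Lambda}\Xi$ is $\sum_{l\ge0}s^{-l-1}\Lambda^l\,\Xi$. Comparing the coefficients of $s^{-1}$ and $s^{-2}$ in (\ref{resolvent}) gives
\[
\Xi=1+O(m),\qquad \Lambda\,\Xi=L+O(m+2).
\]
These two relations imply (\ref{white}). In particular the noise has zero bias, and its diffusivity is $(D_{ik})$.

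\subsection{Signed networks}
\label{s42}

From now on ${\mathbb D}$ is given by (\ref{diff}), and $M=m+1$. By (\ref{cycle}) we need a probability law on sequences of labels. Such a law is a polynomial with non-negative coefficients in noncommuting symbols $a_1,\dots,a_\nu$. We write $Z\equiv\tilde Z$ if $Z-\tilde Z=O(M+1)$ after the substitution $a_j=E_j$. This relation is preserved by sums and products.

One step of the memoryless model is
\[
X=\sum_jp_ja_j .
\]
The strategy is to correct long memoryless sequences by a signed combination of sequences, small enough to be absorbed by their probabilities.

A {\em network} $\Gamma$ is a finite acyclic directed graph with a source and a sink, possibly with parallel edges. Each edge carries either a real weight $w$ or a weighted symbol $wa_j$. The {\em value} $[\Gamma]$ is the sum, over all paths from source to sink, of the ordered products along the path. The {\em size} is the number of edges. The network $|\Gamma|$ is obtained by replacing each weight with its modulus.

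We call $\Gamma$ {\em balanced}, of {\em cost} $\eta$ and {\em length} at most $\ell_0$, if
\begin{equation}
[\,|\Gamma|\,]=\sum_{\ell=0}^{\ell_0}\eta_\ell X^\ell,\qquad \eta_\ell\ge0,\qquad \sum_\ell\eta_\ell=\eta .
\label{balanced}
\end{equation}
For example, $\nu$ parallel edges give a balanced network of value $X$ and cost one. A single edge of weight $w$ is balanced, with cost $|w|$.

Replacing the edges of an acyclic graph by balanced networks produces a balanced network. Its value and cost are the sums over paths of the products of the individual values and costs. Lengths add along paths, and sizes add over edges.

We also use the following observation. If $Z$ has constant term one after the substitution, then
\begin{equation}
Z^\ell\equiv\sum_{k=0}^M\binom\ell k(Z-1)^k
\label{binom}
\end{equation}
is a polynomial in $\ell$ of degree at most $M$. The interpolation formulas of the Appendix therefore apply to $\ell\mapsto Z^\ell$. For an integer $K\ge2M^2$, formula (\ref{A1}) provides real numbers $\psi_\ell$, independent of $Z$, such that
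\begin{equation}
Z-1\equiv\sum_{\ell=0}^K\psi_\ell Z^\ell,\qquad \sum_{\ell=0}^K|\psi_\ell|\le\frac{4M^2}K .
\label{cheap}
\end{equation}
This also holds for $Z$ with complex coefficients.

\subsection{The defect of one step}
\label{s43}

The first task is to represent $\bar a_j=a_j-1$ at small cost. Fix $j$ and let $y=p_*(a_j-X)$. Since $p_*\le p_j$, both $X+y$ and $X-y$ are non-negative combinations of the symbols.

Consider the graph with nodes $(\ell,k)$, $0\le k\le\ell\le K$, and source $(0,0)$. Join $(\ell,k)$ to $(\ell+1,k+1)$ by $\frac12(X+y)$, and to $(\ell+1,k)$ by $\frac12(X-y)$. Each connection consists of $\nu$ edges with non-negative weights. Let $S_{\ell,k}$ be the sum over the paths from the source to $(\ell,k)$. For real $\delta$,
\begin{equation}
\sum_kS_{\ell,k}=X^\ell,\qquad
\sum_k(1+\ii\delta)^k(1-\ii\delta)^{\ell-k}S_{\ell,k}=(X+\ii\delta y)^\ell .
\label{count}
\end{equation}
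The second identity follows from $\frac12(1+\ii\delta)(X+y)+\frac12(1-\ii\delta)(X-y)=X+\ii\delta y$.

Take $\delta=K^{-1/2}$. The complex factors in (\ref{count}) then have modulus at most $(1+1/K)^{K/2}<2$. Apply (\ref{cheap}) to $Z=X$, and take the imaginary part of (\ref{cheap}) for $Z=X+\ii\delta y$. Since $\bar a_j=X-1+y/p_*$, we find
\[
\bar a_j\equiv\sum_{\ell,k}\psi_\ell\,\phi_{\ell,k}\,S_{\ell,k},\qquad
\phi_{\ell,k}=1+\frac{\sqrt K}{p_*}\,{\rm Im}\big[(1+\ii\delta)^k(1-\ii\delta)^{\ell-k}\big],
\]
with $|\phi_{\ell,k}|\le\phi_*:=3\sqrt K/p_*$.

Join each node $(\ell,k)$ to a sink by two edges, of weights
\[
\tfrac12\psi_\ell(\phi_*+\phi_{\ell,k}),\qquad -\tfrac12\psi_\ell(\phi_*-\phi_{\ell,k}).
\]
These weights add up to $\psi_\ell\phi_{\ell,k}$. Their moduli add up to $|\psi_\ell|\phi_*$, which does not depend on $k$. By (\ref{count}) the network is balanced. Its value is $\equiv\bar a_j$, its length is at most $K$, its size is ${\mathcal O}(\nu K^2)$, and its cost is at most
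\begin{equation}
\rho=\frac{12M^2}{p_*\sqrt K}.
\label{rho}
\end{equation}
Directly from (\ref{cheap}), $X-1$ is represented by a balanced network of length at most $K$, size ${\mathcal O}(\nu K)$ and cost at most $4M^2/K\le\rho^2$.

We now represent the defect $\Delta=1+L-X$. Zero bias and (\ref{diff}) give
\[
e_0=\sum_jp_jz_j,\qquad L=e_0+\sum_jp_j(z_j-e_0)^2=\sum_jp_j(z_j+z_j^2)-e_0^2 .
\]
By (\ref{stage}), $z_j\equiv\sum_{k=1}^M(-1)^{k-1}\bar a_j^k$. Moreover $\sum_jp_j\bar a_j=X-1$. Consequently
\begin{align}
e_0&\equiv X-1-\sum_jp_j\sum_{k=2}^M(-1)^k\bar a_j^k ,\label{e0}\\
\Delta&\equiv\sum_jp_j\sum_{k=3}^M(-1)^k(k-2)\,\bar a_j^k-e_0^2 .\label{defect}
\end{align}
The linear and quadratic terms have cancelled in the first sum of (\ref{defect}). This cancellation is what makes the construction work.

Suppose that $\rho\le1/2$. Each sum over $k$ is realized by $M$ copies of the network for $\bar a_j$ in series, with weighted exits. Equation (\ref{e0}) then represents $e_0$ at cost at most $\rho^2+\rho^2/(1-\rho)\le3\rho^2$. Equation (\ref{defect}) represents $\Delta$ by a balanced network with
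\begin{equation}
\mbox{cost}\le\frac{\rho^3}{(1-\rho)^2}+9\rho^4\le9\rho^3,\qquad
\mbox{length}\le2MK,\qquad \mbox{size}={\mathcal O}(\nu^2MK^2).
\label{costD}
\end{equation}
None of these networks depends on the vectors ${\bf c}_j$.

\subsection{Correction of a cycle and positivity}
\label{s44}

The defect costs ${\mathcal O}(K^{-3/2})$ per step. It can therefore be corrected over ${\mathcal O}(K)$ steps at a small total cost. Choose
\[
K=\lceil10^{14}M^{24}p_*^{-6}\rceil,\qquad \kappa=4M^2K,\qquad J=2M^2 .
\]
Then $K\ge2M^2$ and $\rho\le1/2$, as required above.

Consider the graph with nodes $(\ell,k)$, $0\le\ell\le J\kappa$, $0\le k\le M$, and source $(0,0)$. Join $(\ell,k)$ to $(\ell+1,k)$ by the network for $X$, and to $(\ell+1,k+1)$ by the network for $\Delta$. Join the nodes $(i\kappa,k)$ with $0\le i\le J$ and $k\ge1$ to a sink, with weight $1/(J+1)$. Call the resulting balanced network $\Gamma$.

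Products with more than $M$ factors $\Delta$ are $\equiv0$, since $\Delta$ has no constant term. As $X+\Delta\equiv1+L$, it follows that
\begin{equation}
[\Gamma]\equiv\frac1{J+1}\sum_{i=0}^J\big[(1+L)^{i\kappa}-X^{i\kappa}\big].
\label{Gamma}
\end{equation}
By (\ref{costD}), the length of $\Gamma$ is at most $J\kappa+2M^2K=(J+\frac12)\kappa$. Its cost satisfies $\eta\le(1+9\rho^3)^{J\kappa}-1$. Now
\[
9\rho^3J\kappa=124416\,M^{10}p_*^{-3}K^{-1/2}\le\frac1{80M^2},
\]
so that
\begin{equation}
\eta\le\frac1{40M^2},\qquad 2\eta<\frac1{J+1}.
\label{eta}
\end{equation}
The graph has ${\mathcal O}(M^5K)$ nodes before the networks are inserted. Since $\nu\le1/p_*$, the size of $\Gamma$ is
\begin{equation}
{\mathcal O}(\nu^2M^6K^3)={\mathcal O}(M^{78}p_*^{-20}).
\label{sizeG}
\end{equation}

It remains to remove the negative weights. Apply (\ref{binom}) and the interpolation formula (\ref{A2}) to each power in (\ref{balanced}). This gives real numbers $\eta'_i$ such that
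\[
[\,|\Gamma|\,]\equiv\sum_{i=0}^J\eta_i'X^{i\kappa},\qquad |\eta'_i|\le2\eta .
\]
Define
\begin{equation}
\Psi=[\Gamma]+[\,|\Gamma|\,]+\sum_{i=0}^J\Big(\frac1{J+1}-\eta_i'\Big)X^{i\kappa}.
\label{Psi}
\end{equation}
By (\ref{Gamma}),
\begin{equation}
\Psi\equiv\frac1{J+1}\sum_{i=0}^J(1+L)^{i\kappa}.
\label{PsiL}
\end{equation}

The polynomial $\Psi$ is the value of a network with non-negative weights and size of order (\ref{sizeG}). Indeed, the coefficients in the last sum of (\ref{Psi}) are positive by (\ref{eta}), and this sum needs ${\mathcal O}(\nu J\kappa)$ edges. The term $[\Gamma]+[\,|\Gamma|\,]$ is twice the sum over the paths of $\Gamma$ whose weights have positive product. It is realized by making two copies of each node to record the sign accumulated so far, using the moduli of the weights, and exiting from the positive copy of the sink with weight two.

The constant terms in (\ref{PsiL}) show that the coefficients of $\Psi$ sum to one. Thus $\Psi$ is a probability law on sequences of labels.

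To generate this law by a Markov chain, delete all edges of zero weight and then all edges that lie on no path from source to sink. Let ${\sf h}(v)>0$ be the total weight of the paths from node $v$ to the sink, with every symbol set to one. At $v$, select an outgoing edge of weight $w$ and endpoint $v'$ with probability $w\,{\sf h}(v')/{\sf h}(v)$. The factors ${\sf h}$ telescope and ${\sf h}=1$ at both ends. Each path is therefore selected with probability equal to its weight.

Take as states the edges that carry a symbol, and give an edge carrying $a_j$ the label $j$. A cycle is the sequence of such edges met along a path, conditioned on being nonempty. The probability $\Psi_\emptyset$ of the empty sequence is below one, because $X^\kappa$ has a positive coefficient in (\ref{Psi}). This cycle is Markovian, its matrix $P$ is nilpotent by acyclicity, and every state is visited with positive probability. By (\ref{cycle}),
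\[
\Phi\equiv\frac{\Psi-\Psi_\emptyset}{1-\Psi_\emptyset}.
\]
By (\ref{PsiL}), the right-hand side is $\equiv$ a polynomial in $L$. Hence (\ref{cond}) holds, and {\em the noise is white to order $m$, with diffusivity (\ref{diff})}.

The bound (\ref{size}) follows from (\ref{sizeG}). The chain depends only on $m$ and the $p_j$. To find the equilibrium probabilities of the labels, apply the result with $d=\nu$ and $c_{j,i}=\delta_{j,i}-p_i$. The zero-bias relation $\Lambda_1=0$ then states that label $i$ has probability $p_i$.

\section{The Kac limit}
\label{s5}

We now convert the algebraic property (\ref{white}) into the estimate (\ref{order}). The argument applies to every GPK process, regenerative or not.

\subsection{The error estimate}
\label{s51}

Assume (\ref{white}). For a series $Z$, let $Z^\eps$ be the differential operator obtained by discarding all weights above $m+1$ and substituting
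\[
e_0\to\eps^2V_0,\qquad e_i\to\eps V_i .
\]
Thus $L^\eps=\eps^2{\mathcal L}$. Set $\|f\|_*=\sum_{k=1}^{m+3}\|\nabla^kf\|_\infty$. A nonempty word of weight $k\le m+3$ becomes an operator whose action on $f$ is bounded by $C\eps^k\|f\|_*$.

The functions $u_\alpha(t,{\bf x})=\E[f({\bf x}^\eps(t))\,|\,\chi(0)=\alpha]$ solve the backward system
\begin{equation}
\partial_tu=\eps^{-2}(Q+B^\eps)\,u,\qquad u(0)=f\one .
\label{back}
\end{equation}
Its semigroup is Markovian, hence a contraction in the maximum norm over $\alpha$ and ${\bf x}$. Compare $u$ with
\begin{equation}
\tilde u(t)=r^\eps\,\bar u(t)+W^\eps(t/\eps^2)\,f .
\label{ansatz}
\end{equation}
There are three sources of error.
\begin{itemize}
\item By (\ref{eigen}) and (\ref{white}), $(Q+B)r-rL=O(m+2)$. After truncating $r$, this expression contains only words of weights $m+2$ and $m+3$. Since $\eps^2\partial_t\bar u=L^\eps\bar u$, the first term of (\ref{ansatz}) satisfies (\ref{back}) up to a residual bounded by $C\eps^m\|\bar u(t)\|_*$.
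\item By (\ref{layer}), the truncation of $W$ leaves the residual $\beta W_{m+1}+e_0(W_m+W_{m+1})$. The second term therefore satisfies (\ref{back}) up to $C\eps^me^{-\gamma t/\eps^2}\|f\|_*$.
\item At $t=0$ we have $r+W(0)=\one+r(1-\Xi)=\one+O(m)$. Hence $\|\tilde u(0)-f\one\|_\infty\le C\eps^m\|f\|_*$.
\end{itemize}
Duhamel's formula gives, for all $t\ge0$,
\begin{equation}
\|u(t)-\tilde u(t)\|_\infty\le C\eps^m\Big(\|f\|_*+\int_0^t\|\bar u(t')\|_*\,dt'\Big),
\label{duhamel}
\end{equation}
with $C$ independent of $t$, $\eps$ and $f$.

Finally, average over the initial state. We have $\E f({\bf x}^\eps(t))=\pi u(t)$ and $\pi r=1$. Since $W_0=0$ and $\pi W_1=0$,
\begin{equation}
\|\pi\tilde u(t)-\bar u(t)\|_\infty\le C\eps^2e^{-\gamma t/\eps^2}\|f\|_* .
\label{average}
\end{equation}
Equations (\ref{duhamel})-(\ref{average}) prove (\ref{order}). This completes the proof of the main result.

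\subsection{An example of order four}
\label{s52}

The general construction is wasteful at low orders. Take $d=1$, $N=4$ and $Q=S-I$, where $(Sh)_\alpha=h_{\alpha+1}$ cyclically. This chain is transitionally deterministic in the terminology of \cite{gbc}. Choose the velocities
\begin{equation}
(b_1,b_2,b_3,b_4)=\big(1,\;1+\sqrt2,\;-1,\;-1-\sqrt2\big).
\label{four}
\end{equation}
On vectors satisfying $S^2h=-h$ we have $G=(I+S)/2$ and $G^2=S/2$. Thus $h=GB_1\one$ has entries $h_\alpha=(b_\alpha+b_{\alpha+1})/2$, and
\[
b_\alpha h_\alpha=1+\frac1{\sqrt2}\quad\mbox{for every }\alpha,\qquad
\pi B_1G^2B_1\one=\frac18\sum_\alpha b_\alpha b_{\alpha+1}=0 .
\]
By (\ref{low}), the first identity gives $D=1+1/\sqrt2$ and $r_2=0$. The second then gives $\Xi_2=0$ and $\Lambda_4=0$.

The permutation $S^2$ preserves $Q$ and reverses all velocities. Hence all parts of $\Lambda$ and $\Xi$ of odd weight vanish, and (\ref{white}) holds with $m=4$. {\em The four-state noise (\ref{four}) has a Kac limit of order four, for every drift and every coupling vector field.}

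\section{Homogenization: long-term properties}
\label{s6}

In \cite{gbc} the Kac limit is also interpreted as an emergent behavior at long times. This Section gives the corresponding consequences of the main result. The noise is that of Section \ref{s4}.

\subsection{Absence of a deterministic drift}

Let ${\bf v}=0$, $\sigma=I$ and ${\bf x}=0$, and write ${\bf x}(t)$ for the process with $\eps=1$. Then ${\bf x}^\eps(1)=\eps\,{\bf x}(\eps^{-2})$. Taking $\eps=t^{-1/2}$ in (\ref{order}) gives
\begin{equation}
\E f\big({\bf x}(t)/\sqrt t\big)=\E f({\bf g})+{\mathcal O}(t^{-m/2}),\qquad t\to\infty,
\label{clt}
\end{equation}
where ${\bf g}$ is a centered Gaussian vector of covariance $2{\mathbb D}$.

More is true for moments. Substitute $e_0=0$ and commuting variables $e_i=\zeta_i$ in (\ref{split}). The left-hand side becomes the moment generating series of ${\bf x}(\tau)$. By (\ref{white}), the term $e^{\tau\Lambda}\Xi$ agrees with $\exp(\tau\sum D_{ik}\zeta_i\zeta_k)$ in all degrees below $m$. Therefore {\em every moment of ${\bf x}(t)$ of total degree less than $m$ equals its Brownian value up to ${\mathcal O}(e^{-\gamma t})$}. For $m\ge3$ this includes the mean square displacement, which has no constant shift.

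\subsection{Presence of a deterministic drift}

Let ${\bf v}$, $\sigma$ and $f$ be periodic, and regard (\ref{gpk}) as a motion on the torus. Assume that $\sigma{\mathbb D}\sigma^T$ is positive definite everywhere.

The limiting diffusion then has a unique invariant probability measure $\varrho$. By Doeblin's condition, $\bar u(t)$ converges to $\varrho(f)$ uniformly and exponentially fast. Parabolic smoothing over one unit of time transfers this decay to all spatial derivatives. The integral in (\ref{duhamel}) is therefore bounded in $t$, and {\em (\ref{order}) holds for all $t\ge0$ with a single constant}.

Let $\varrho^\eps$ be any invariant probability measure of the pair formed by position and state. Invariance gives $\varrho^\eps(f)=\varrho^\eps(u(t))$. On the other hand, every entry of $\tilde u(t)$ tends uniformly to $\varrho(f)$ as $t\to\infty$. Letting $t\to\infty$ in (\ref{duhamel}) yields
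\begin{equation}
|\varrho^\eps(f)-\varrho(f)|\le C\eps^m .
\label{stat}
\end{equation}
Uniqueness of $\varrho^\eps$ is not needed.

In particular, take $\sigma=I$, ${\mathbb D}=DI$ and ${\bf v}=-\nabla{\mathcal U}$, with a periodic potential ${\mathcal U}$. Stationary averages then agree with the Boltzmann averages, of weight $e^{-{\mathcal U}/D}$, up to ${\mathcal O}(\eps^m)$. The stationary mean velocity is $\varrho^\eps({\bf v})$, and $\varrho({\bf v})=0$. The ratchet current is therefore ${\mathcal O}(\eps^m)$, however asymmetric the potential is.

\section{Concluding remarks}

A finite propagation speed places no bound on the order with which a GPK process approximates diffusion. For each $m$, one finite chain cancels all corrections below order $\eps^m$ outside the initial layer, for every smooth bounded drift and coupling. The resulting hyperbolic system preserves positivity, since it describes a Markov process.

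Two features are necessary for this accuracy. The switching must violate detailed balance as soon as $m>2$, and the number of states must grow with $m$. Polynomial growth is sufficient.

The exponent in (\ref{size}) has not been optimized and is far from the linear lower bound (\ref{lower}). The constants $C$ and $\gamma$ in (\ref{order}) depend on the chain, hence on $m$. The general construction should therefore be read as an existence theorem with a complexity bound, while paragraph \ref{s52} shows that small models of higher order exist. The optimal number of states, and the effect of reflecting boundaries, remain open.

\appendix
\section{Appendix}

Let $F$ be a real polynomial of degree at most $M$, and let $\|F\|$ be its maximum modulus on an interval of length $\ell_0$. Markov's inequality \cite{be} states that
\[
\|F'\|\le\frac{2M^2}{\ell_0}\,\|F\| .
\]
Suppose that every point of the interval lies within $\ell_0/(4M^2)$ of a finite set of nodes in that interval. The mean value theorem gives $\|F\|\le\max_{\rm nodes}|F|+\frac12\|F\|$, that is,
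\begin{equation}
\|F\|\le2\max_{\rm nodes}|F| .
\label{norming}
\end{equation}
This is the classical discretization argument of Ehlich and Zeller \cite{ez}.

By the Hahn-Banach theorem, a linear functional on these polynomials that is bounded by $C\max_{\rm nodes}|F|$ is a combination of nodal values, with coefficients whose moduli sum to at most $C$. We use this fact twice.

First, take the interval $[0,K]$ with integer nodes, where $K\ge2M^2$. Markov's inequality and (\ref{norming}) bound $|F(1)-F(0)|$ by $(4M^2/K)\max_{\rm nodes}|F|$. Hence there are real $\psi_\ell$, independent of $F$, with
\begin{equation}
F(1)-F(0)=\sum_{\ell=0}^K\psi_\ell F(\ell),\qquad \sum_\ell|\psi_\ell|\le\frac{4M^2}K .
\label{A1}
\end{equation}

Second, take the interval $[0,(J+\frac12)\kappa]$ with nodes $0,\kappa,\dots,J\kappa$, where $J=2M^2$. Every point lies within $\kappa/2$ of a node, so (\ref{norming}) applies. For each $\ell$ in the interval there are real $\varphi_i(\ell)$, independent of $F$, with
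\begin{equation}
F(\ell)=\sum_{i=0}^J\varphi_i(\ell)\,F(i\kappa),\qquad \sum_i|\varphi_i(\ell)|\le2 .
\label{A2}
\end{equation}
By linearity, both formulas hold for polynomials with coefficients in any real or complex vector space.

\end{document}
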